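\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\RH}{\mathrm H}
\newcommand{\RL}{\mathrm L}
\newcommand{\CH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{From Weinstock to P\'olya via convexity}
\author{Claude}
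\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study high Steklov eigenvalues of convex domains with prescribed boundary measure. In the plane, the supremum of the $k$-th perimeter-normalised eigenvalue is $2\pi k/T_0+O(1)$, where $T_0\tanh T_0=1$, and maximising domains collapse to rectangles of an explicit aspect ratio. In dimension at least three, every smooth convex body satisfies the Steklov analogue of P\'olya's inequality for all but finitely many eigenvalues, and the ball is the unique extremal body for the second term. This does not hold uniformly: in every dimension, thin plates violate P\'olya's inequality at leading order, and maximising bodies collapse. In $\R^3$ the inequality also fails for the fourth eigenvalue of convex bodies arbitrarily close to the ball.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and put $n=d-1$. The Steklov problem
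\[
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\del_\nu u=\sigma u&\text{on }\del\Omega
\end{cases}
\]
has eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots\nearrow\infty$, listed with multiplicity. For a smooth boundary, Weyl's law states that $\sigma_k\sim w_k$, where
\[
w_k=w_k(\Omega):=2\pi\left(\frac{k}{\omega_n\abs{\del\Omega}}\right)^{1/n}
\]
and $\omega_n$ is the volume of the unit ball of $\R^n$. By analogy with the Neumann problem, we call $\sigma_k\le w_k$ \emph{P\'olya's inequality}.

In the plane, the largest possible value of $\sigma_k\abs{\del\Omega}$ depends on the class of domains. Among simply connected domains it is $2\pi k$, by the work of Weinstock \cite{Weinstock}, Hersch--Payne--Schiffer \cite{HPS} and Girouard--Polterovich \cite{GP}. Girouard, Henrot and Lagac\'e \cite{GHL} used homogenisation to produce much larger values on perforated domains, and pointed out the relevance of P\'olya-type bounds for $\sigma_k$. Their construction led to the value $8\pi k$ for arbitrary planar domains \cite{GKL}.

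For $k\ge2$ the known extremal sequences pinch into $k$ pieces, so they are far from convex. Convexity is also the hypothesis under which the ball is known to maximise $\sigma_1$ in every dimension \cite{BFNT}, a statement that is false for general domains \cite{FS2}. Our subject is the behaviour of high eigenvalues under this hypothesis.

\subsection{From Weinstock to P\'olya: heuristics}

Eigenfunctions with eigenvalue near $\sigma$ live within distance about $1/\sigma$ of the boundary. The geometry acts on them in two ways.

The first is curvature. Positive mean curvature lowers the eigenvalues, whereas closed geodesics create clusters and can raise some of them. A closed geodesic must turn by at least $2\pi$, so the second effect is also controlled by curvature. The two effects balance exactly for the ball in $\R^3$.

The second is thickness. If two flat parts of the boundary are at distance comparable to $1/\sigma$, their surface waves combine into an even and an odd one. At distance exactly $2/\sigma$ the odd wave stops propagating, and the even one has wavenumber $T_0\sigma$, where
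\[
T_0\tanh T_0=1,\qquad T_0=1.1996\ldots
\]
A plate of this thickness has few eigenvalues below $\sigma$. This effect is absent for a fixed domain as $k\to\infty$, but it decides the optimisation problem.

\subsection{The isoperimetric problem for convex domains}

Our first main result gives the sharp form, up to a bounded error, of the Hersch--Payne--Schiffer inequality for convex domains.

\begin{theorem}\label{thm:plane}
There is an absolute constant $C$ such that for all $k\ge1$,
\[
\abs{\,\sup\big\{\sigma_k(\Omega)\abs{\del\Omega}:\Omega\subset\R^2\text{ bounded and convex}\big\}-\frac{2\pi}{T_0}k\,}\le C.
\]
If $\Omega_k$ are convex and $\sigma_k(\Omega_k)\abs{\del\Omega_k}\sim2\pi k/T_0$, then there are rectangles $R_k\supset\Omega_k$ with $\abs{\Omega_k}/\abs{R_k}\to1$ whose sides have ratio asymptotic to $\pi k/(2T_0)$.
\end{theorem}

The optimal growth rates for convex, simply connected and arbitrary planar domains are therefore $2\pi/T_0\approx5.237$, $2\pi$ and $8\pi$. The rate in Weyl's law is $\pi$. A gap with Weyl's law persists in every dimension.

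\begin{theorem}\label{thm:plates}
Let $d\ge2$, and let $M_k$ be the supremum of $\sigma_k/w_k$ over bounded convex domains in $\R^d$. Then $\liminf_{k\to\infty}M_k>1$, and for $d=3$,
\[
\liminf_{k\to\infty}M_k\ge\sqrt2/T_0.
\]
If $\Omega_k$ are convex and $\liminf\sigma_k(\Omega_k)/w_k(\Omega_k)>1$, then the ratio of the inradius of $\Omega_k$ to its diameter tends to $0$.
\end{theorem}

\subsection{P\'olya's inequality on a fixed convex body}

The situation is reversed when the body is fixed and $d\ge3$. Denote by
\[
k_\ell=\binom{\ell+n-1}{n}+\binom{\ell+n-2}{n}
\]
the first index at which the unit ball has the eigenvalue $\ell$. For $d=3$, $k_\ell=\ell^2$. Our second main result is the following.

\begin{theorem}\label{thm:polya}
Let $d\ge3$. Let $\Omega\subset\R^d$ be a bounded convex domain with smooth boundary, and let $B_R$ be the ball with the same boundary measure. Then
\begin{equation}\label{eq:polya}
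\limsup_{k\to\infty}\big(\sigma_k(\Omega)-w_k(\Omega)\big)\le-\frac{d-3}{2R},
\end{equation}
with equality if and only if $\Omega$ is a ball. Moreover:
\begin{enumerate}
\item $\sigma_k(\Omega)\le w_k(\Omega)$ for all but finitely many $k$;
\item if $\Omega$ is not a ball, then $\sigma_{k_\ell}(\Omega)<\sigma_{k_\ell}(B_R)$ for all but finitely many $\ell$.
\end{enumerate}
\end{theorem}

In $\R^3$, the first assertion reads $\sigma_k^2\abs{\del\Omega}\le4\pi k$, and the ball gives equality at every square index. The second assertion is a high-frequency version of Weinstock's inequality, which is the case $\ell=1$. Both fail in the plane. By Theorem \ref{thm:plates} and continuity of the eigenvalues, exceptional indices can be arbitrarily large. They also occur near the ball.

\begin{theorem}\label{thm:four}
There are smooth convex domains in $\R^3$, arbitrarily close to the unit ball in the $C^\infty$ topology, with $\sigma_4^2\abs{\del\Omega}>16\pi$. In particular, the ball is not a local maximiser of $\sigma_4$ at fixed boundary area.
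\end{theorem}

These results do not determine the optimal constant for $d\ge3$, and they do not settle any case of P\'olya's conjecture for Neumann eigenvalues. We expect plates to be optimal in $\R^3$.

\begin{conjecture}
For $d=3$, $\lim_{k\to\infty}M_k=\sqrt2/T_0$.
\end{conjecture}

\subsection{Discussion}

For the Dirichlet and Neumann Laplacians, P\'olya's conjecture was recently proved for simply connected planar domains by Tang and Wang \cite{TW1,TW2}. For Dirichlet eigenvalues under a perimeter constraint, optimal planar domains converge to a disk \cite{BF}. Theorems \ref{thm:plane} and \ref{thm:plates} show that Steklov eigenvalues behave differently, even under convexity. The idea that sets collapsing at the scale of the wavelength govern uniform semiclassical inequalities on convex domains is central to the work of Frank and Larson on Riesz means; see \cite{FL}.

Separation of variables for the Steklov problem on cuboids is studied in \cite{GLPS}. The number $T_0$ also appears in the maximal value $4\pi/T_0$ of $\sigma_1\abs{\del\Omega}$ on annuli, attained by the critical catenoid \cite{FS}. In both cases it comes from the crossing of an even and an odd mode on a flat strip.

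The size of the oscillations that closed geodesics create in a counting function is known from the work of Safarov; see \cite{Safarov,SV}. Inequality \eqref{eq:safarov} below is a bound of that kind, and we include a proof with the constant that we need. The new step in Theorem \ref{thm:polya} is to compare it with the subprincipal symbol of the Dirichlet-to-Neumann map through Fenchel's theorem. First-order perturbations of the Steklov spectrum of the ball were computed in \cite{VO}. Theorem \ref{thm:four} is a second-order effect.

\subsection{Structure of the proof and plan of the paper}

In Section \ref{sec:notation} we fix notation and study the Robin problem on an interval. In Section \ref{sec:comparison} we bound the counting function of a convex polygon from below. Thick polygons are compared with a problem on a closed curve, and thin ones with two Sturm--Liouville problems. Section \ref{sec:optimal} contains the proofs of Theorems \ref{thm:plane} and \ref{thm:plates}. Theorem \ref{thm:polya} is proved in Section \ref{sec:fixed} and Theorem \ref{thm:four} in Section \ref{sec:four}. The letters $c,C$ denote positive constants that may change from line to line.

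\section{\bf Notation and auxiliary problems}\label{sec:notation}

\subsection{The counting function}

Put
\[
N_\Omega(\sigma)=\#\{k\ge0:\sigma_k<\sigma\},\qquad
W_\Omega(\sigma)=\frac{\omega_n\abs{\del\Omega}}{(2\pi)^n}\sigma^n.
\]
Thus $W_\Omega(w_k)=k$, and $N_\Omega(\sigma)\le k$ if and only if $\sigma_k\ge\sigma$. By the variational principle, $N_\Omega(\sigma)$ is the largest dimension of a subspace of $\RH^1(\Omega)$ on which
\[
Q_\sigma(u)=\int_\Omega\abs{\nabla u}^2-\sigma\int_{\del\Omega}u^2
\]
is negative definite. It is therefore the number of negative eigenvalues of the Robin Laplacian defined by $Q_\sigma$. Both $\sigma_k$ and $\abs{\del\Omega}$ are continuous under Hausdorff convergence of convex domains to a convex domain; see \cite{Bogosel} for $\sigma_k$.

\subsection{The Robin problem on an interval}

Consider the form
\begin{equation}\label{eq:interval}
\int_{-h}^h\phi'^2-\phi(h)^2-\phi(-h)^2
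\end{equation}
in $\RL^2(-h,h)$. Its first eigenvalue is $-\alpha_0(h)^2$, where $\alpha_0\tanh(\alpha_0h)=1$. The second is negative exactly when $h>1$. It is then $-\alpha_1(h)^2$, where $\alpha_1\coth(\alpha_1h)=1$. We put $\alpha_1(h)=0$ for $h\le1$. Since $\RH^1_0$ has codimension two in $\RH^1$, the eigenvalue of index $j\ge2$, counted from $0$, is at least $((j-1)\pi/2h)^2$. Note that $\alpha_0(1)=T_0<6/5$.

\begin{lemma}\label{lem:alpha}
The function $\alpha_0>1$ is decreasing and $\alpha_1$ is nondecreasing. For $0<\eta\le1/2$ we have $\alpha_0(1-\eta)\ge T_0+c\eta$. For $\delta>0$ and $\hat\delta=\min(\delta,1/2)$,
\[
\alpha_0(1+\delta)\ge T_0-\tfrac25\hat\delta,\qquad
\alpha_1(1+\delta/2)\ge\tfrac9{10}\sqrt{\hat\delta}.
\]
\end{lemma}

\begin{proof}
Monotonicity follows from the defining equations. Implicit differentiation gives
\[
\alpha_0'=-\frac{\alpha_0(\alpha_0^2-1)}{1+h(\alpha_0^2-1)}.
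\]
This is bounded away from $0$ on $[1/2,1]$. For $h\ge1$ it gives $\abs{\alpha_0'}\le\alpha_0-1/\alpha_0<2/5$. Together with $T_0-\alpha_0<1/5$, this proves the bounds on $\alpha_0$. The odd test function $\phi(y)=y$ gives $\alpha_1(h)^2\ge3(h-1)/h^2$. At $h=1+\hat\delta/2\le5/4$ the right side is at least $24\hat\delta/25$.
\end{proof}

\begin{lemma}\label{lem:sturm}
Let $J$ be a bounded interval, $\mu>0$, and let $q\ge0$ be bounded and measurable. The form $\int_J(1+q)f'^2-(\mu^2-q)f^2$ is negative definite on a subspace of $\RH^1_0(J)$ of dimension at least
\[
\frac1\pi\Big(\mu\abs J-(\mu+\mu^{-1})\int_Jq\Big)-1.
\]
\end{lemma}

\begin{proof}
Take the solution of the Euler--Lagrange equation that vanishes at the left endpoint. Write $f=\rho\sin\theta$ and $(1+q)f'=\mu\rho\cos\theta$, with $\theta=0$ at that endpoint. Then
\[
\theta'=\frac{\mu}{1+q}\cos^2\theta+\Big(\mu-\frac q\mu\Big)\sin^2\theta\ge\mu-(\mu+\mu^{-1})q.
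\]
The claim follows from Sturm's oscillation theorem.
\end{proof}

\section{\bf Comparison theorems for convex polygons}\label{sec:comparison}

In this section $\Omega$ is a convex polygon with perimeter $P$, diameter $D$ and inradius $r$. We write $N=N_\Omega(1)$ and $Q=Q_1$. All constants are absolute.

\subsection{Thick polygons}

\begin{lemma}\label{lem:thick}
If $r\ge8$, then $\pi N\ge0.64\,P-\pi$.
\end{lemma}

\begin{proof}
Let $K=\{x\in\Omega:\dist(x,\del\Omega)\ge2\}$. This convex polygon contains the image of $\Omega$ under the homothety of ratio $1-2/r$ about the incentre. Hence $\abs{\del K}\ge3P/4$. Let $p$ be the nearest point projection onto $K$. For $f\in\RH^1(\del K)$, put
\[
u(x)=f(p(x))\min\{\dist(x,K),2\}\quad\text{in }\Omega\setminus K,\qquad u=0\quad\text{in }K.
\]
The points of $\Omega\setminus K$ that project to an edge of $K$ form a rectangle of height $2$, whose outer side lies in $\del\Omega$. Its contribution to $Q(u)$ is the integral of $\frac83f'^2+2f^2-4f^2$ along that edge.

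The points that project to a vertex $v$ of exterior angle $\theta$ contribute $2\theta f(v)^2$ to the Dirichlet energy. The corresponding part of $\del\Omega$ has length at least $2\theta$, and $u=2f(v)$ on it. The contribution of a vertex is thus nonpositive, and
\[
Q(u)\le\frac83\int_{\del K}\Big(f'^2-\frac34f^2\Big).
\]
Using Fourier series on $\del K$, we get $\pi N\ge\frac{\sqrt3}2\abs{\del K}-\pi\ge\frac{3\sqrt3}8P-\pi$.
\end{proof}

\subsection{Thin polygons}

Place the endpoints of a diameter at $(0,0)$ and $(D,0)$. Then
\[
\Omega=\{(x,y):0<x<D,\ -a(x)<y<b(x)\},
\]
with $a,b\ge0$ concave. Let $h=(a+b)/2$. Since $D\max h\le\abs\Omega\le rP\le\pi rD$, the assumption $r<8$ gives
\begin{equation}\label{eq:thinbounds}
h\le26,\qquad\int_0^D\big(\abs{a'}+\abs{b'}\big)\le C,\qquad2D\le P\le2D+C.
\end{equation}

\begin{lemma}\label{lem:thin}
If $r<8$, then for every $0<\eta\le1/2$,
\[
\pi N\ge\frac{T_0}2P+c\,\eta\,\big|\{x\in(0,D):\abs{h(x)-1}\ge\eta\}\big|-C.
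\]
\end{lemma}

\begin{proof}
We may assume $D>2$.

\smallskip\noindent\textbf{Step 1}: Reduction to one dimension.
Let $\psi_0(h;\cdot),\psi_1(h;\cdot)$ be the first two normalised eigenfunctions of the form $\int_{-1}^1\psi'^2-h\psi(1)^2-h\psi(-1)^2$. The eigenvalues are simple, so these functions can be chosen smooth on $[0,26]\times[-1,1]$. Put
\[
\phi_j(x,y)=h^{-1/2}\psi_j\Big(h;\frac{y-(b-a)/2}{h}\Big),\qquad j=0,1.
\]
On each vertical slice, these are orthonormal eigenfunctions of a translate of \eqref{eq:interval}. The $\RL^2$ norm of $\del_x\phi_j$ on a slice is at most $C(\abs{a'}+\abs{b'})/h$. By concavity,
\begin{equation}\label{eq:slopes}
\frac{\abs{a'}+\abs{b'}}{h}\le\frac2{\min(x,D-x)}.
\end{equation}
Let $f_0,f_1\in\RH^1_0(1,D-1)$, with $f_1=0$ outside $\{h>1\}$, and put $u=f_0\phi_0+f_1\phi_1$. Arclength on $\del\Omega$ is at least $\de x$ on each of the two graphs. By \eqref{eq:slopes} the slopes are bounded on $(1,D-1)$, so the Cauchy--Schwarz inequality gives
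\begin{equation}\label{eq:reduction}
Q(u)\le\sum_{j=0}^1\int_1^{D-1}(1+q)f_j'^2-\big(\alpha_j(h)^2-q\big)f_j^2,\qquad
q=C\,\frac{\abs{a'}+\abs{b'}}h.
\end{equation}
By \eqref{eq:thinbounds} and \eqref{eq:slopes},
\begin{equation}\label{eq:q}
\int_{\{h\ge1/2\}}q\le C,\qquad\int_Jq\le C\log(2+\abs J)\quad\text{for every interval }J\subset(1,D-1).
\end{equation}
The numbers of negative directions of the two forms in \eqref{eq:reduction} add up to at most $N$. Below, all intervals are intersected with $(1,D-1)$, which changes lengths by at most $2$.

\smallskip\noindent\textbf{Step 2}: The even mode.
Let $I=\{h>1\}$ and $\ell=\abs I$. If $I\neq\varnothing$, put $\delta=\max h-1$ and $\hat\delta=\min(\delta,1/2)$. Otherwise put $\delta=\hat\delta=0$. Since $h$ is concave, $I$ is an interval, and each of the sets
\[
\{h\le1/2\},\qquad\{1/2<h\le1-\eta\},\qquad\{1-\eta<h\le1\}
\]
consists of at most two intervals. Apply Lemma \ref{lem:sturm} on the intervals of these three sets and on $I$, with $\mu$ equal to $\alpha_0(1/2)$, $\alpha_0(1-\eta)$, $T_0$ and $\alpha_0(1+\delta)$ respectively.

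By \eqref{eq:q}, the errors are bounded, except for a logarithmic error on $\{h\le1/2\}$. That error is absorbed, up to a constant, by half of the surplus $(\alpha_0(1/2)-T_0)\abs J$. By Lemma \ref{lem:alpha}, the number $N_0$ of negative directions of the first form in \eqref{eq:reduction} satisfies
\begin{equation}\label{eq:even}
\pi N_0\ge T_0D+c\eta\abs{\{h\le1-\eta\}}-\tfrac25\hat\delta\ell-C.
\end{equation}

\smallskip\noindent\textbf{Step 3}: The odd mode.
Suppose that $\hat\delta>0$. Shrink $I$ by a factor $2$ towards a maximum point of $h$. By concavity, $h\ge1+\delta/2$ on the resulting interval. We apply Lemma \ref{lem:sturm} there with $\mu=\frac9{10}\hat\delta^{1/2}$, as Lemma \ref{lem:alpha} allows. The number $N_1$ of negative directions of the second form satisfies
\[
\pi N_1\ge\tfrac12\mu\ell-C/\mu-C.
\]
If $\hat\delta\ell$ exceeds a sufficiently large absolute constant, then $C/\mu\le\mu\ell/20$. Since $\mu\ge\frac54\hat\delta$, it follows that
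\begin{equation}\label{eq:odd}
\pi N_1\ge\tfrac9{16}\hat\delta\ell-C.
\end{equation}
For the other values of $\hat\delta\ell$, including $0$, inequality \eqref{eq:odd} holds trivially after enlarging $C$.

Add \eqref{eq:even} and \eqref{eq:odd}, and note that $\frac9{16}>\frac25$. If $\{h\ge1+\eta\}$ is nonempty, then $\hat\delta\ge\eta$, so in all cases $\hat\delta\ell\ge\eta\abs{\{h\ge1+\eta\}}$. The lemma now follows from \eqref{eq:thinbounds}.
\end{proof}

\section{\bf Optimal convex domains}\label{sec:optimal}

\subsection{Plates}

For $h>0$ and $L\ge1$, let $\Omega_L=(-L,L)^n\times(-h,h)$, and put
\[
\gamma_n(h)=\tfrac12\big(\alpha_0(h)^n+\alpha_1(h)^n\big).
\]

\begin{lemma}\label{lem:plate}
For fixed $h$, we have $N_{\Omega_L}(1)\le\gamma_n(h)W_{\Omega_L}(1)+O(L^{n-1})$. Moreover, $\gamma_n(1)=T_0^n/2$, and $\gamma_n(h)<1$ for all sufficiently large $h$.
\end{lemma}

\begin{proof}
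The Robin eigenvalues of $\Omega_L$ are sums of eigenvalues of \eqref{eq:interval}, one for each side. Label them by $(j_1,\dots,j_n,j)$, where $j$ refers to the side $(-h,h)$. All summands are bounded below independently of $L$. In a negative sum we therefore have $j=O(1)$ and $j_i=O(L)$. The negative sums with some $j_i\le1$ number $O(L^{n-1})$.

In the other negative sums $j\in\{0,1\}$, and the positive integers $j_i-1$ satisfy $\sum_i(j_i-1)^2<(2L\alpha_j/\pi)^2$. There are at most $\omega_n(L\alpha_j/\pi)^n$ such points. Since $W_{\Omega_L}(1)=2\omega_n(L/\pi)^n+O(L^{n-1})$, the first claim follows.

With $t=e^{-2h}$, the equations $\alpha_0=\coth(\alpha_0h)$ and $\alpha_1=\tanh(\alpha_1h)$ give, as $h\to\infty$,
\[
\alpha_0=1+2t+(2-8h)t^2+O(h^2t^3),\qquad\alpha_1=1-2t+(2-8h)t^2+O(h^2t^3).
\]
Hence $\gamma_n(h)=1+2n(n-4h)t^2+O(h^2t^3)$, which is less than $1$ for large $h$.
\end{proof}

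\begin{proof}[Proof of Theorem \ref{thm:plane}]
Take $n=h=1$ in Lemma \ref{lem:plate}. It gives $N_{\Omega_L}(1)\le T_0\abs{\del\Omega_L}/2\pi+C$. For large $k$, choose $L$ so that the right side equals $k$. Then $\sigma_k(\Omega_L)\ge1$, and so $\sigma_k\abs{\del\Omega_L}\ge2\pi k/T_0-C$.

For the upper bound it suffices, by continuity, to consider polygons. Rescale so that $\sigma_k=1$. Then $N\le k$ and $\sigma_k\abs{\del\Omega}=P$. Since $T_0/2<0.6$, Lemmas \ref{lem:thick} and \ref{lem:thin} give $T_0P/2\le\pi k+C$ in all cases.

Now let $\sigma_k(\Omega_k)\abs{\del\Omega_k}\sim2\pi k/T_0$. Replacing $\Omega_k$ by a sufficiently close circumscribed polygon and rescaling, we may assume that it is a polygon with $\sigma_k=1$. Lemma \ref{lem:thick} shows that its inradius is less than $8$ for large $k$. Thus its diameter satisfies $D_k\sim\pi k/T_0$. By Lemma \ref{lem:thin}, the functions $s\mapsto h_k(D_ks)$ converge to $1$ in measure on $(0,1)$.

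The images of $\Omega_k$ under $(x,y)\mapsto(x/D_k,y)$ are uniformly bounded convex sets. Any Hausdorff limit of them has vertical chords of constant length $2$. Its upper and lower boundaries are then both concave and convex, so it is a parallelogram. It follows that $\Omega_k$ lies in a strip of width $2+o(1)$ and has area $(2+o(1))D_k$. It therefore lies in a rectangle with sides $2+o(1)$ and $D_k$.
\end{proof}

\subsection{Collapse of maximising sequences}

\begin{proof}[Proof of Theorem \ref{thm:plates}]
Fix $h$. By Lemma \ref{lem:plate}, we can choose $L=L(k)$ such that $N_{\Omega_L}(1)\le k$ and $\gamma_n(h)W_{\Omega_L}(1)\sim k$. Then $\sigma_k(\Omega_L)\ge1$ and $w_k(\Omega_L)\to\gamma_n(h)^{1/n}$. Hence $\liminf M_k\ge\gamma_n(h)^{-1/n}$. Taking $h$ large, or $h=1$ when $n=2$, proves the first two claims.

For the last claim, normalise the diameters to $1$. If the inradii do not tend to $0$, a subsequence of translates of $\Omega_k$ converges to a convex domain $\Omega$. Fix a small $\eps>0$. The boundary of $\Omega$ is differentiable almost everywhere. By the Vitali covering theorem, there are finitely many disjoint balls $B(z_i,\rho_i)$, centred at points of differentiability, with the following properties:
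\begin{itemize}
\item $\sum_i\omega_n\rho_i^n\ge(1-\eps)\abs{\del\Omega}$;
\item for large $k$ in the subsequence, the set $\Omega_k\cap B(z_i,\rho_i)$ is a subgraph $\{y<b(x')\}$ over the tangent plane at $z_i$, with $\abs{\nabla b}\le\eps$ and $\abs b\le\eps\rho_i$.
\end{itemize}
For the second property we use that gradients of converging convex functions are uniformly close to the limiting gradient near a point of differentiability.

In the $i$-th ball take $u=f(x')\chi(b(x')-y)$, where $f\in\RH^1_0(\{\abs{x'}<(1-\eps)\rho_i\})$ and $\chi(t)=(e^{-\sigma t}-e^{-\sigma\eps\rho_i})_+$. This function is supported in the ball. For large $\sigma$, independently of $k$,
\[
2\sigma Q_\sigma(u)\le(1+C\eps)\int\abs{\nabla f}^2-(1-C\eps)\sigma^2\int f^2.
\]
Weyl's law for the Dirichlet Laplacian on these finitely many $n$-dimensional balls gives $N_{\Omega_k}(\sigma)\ge(1-C\eps)W_{\Omega_k}(\sigma)$ for all large $\sigma$ and $k$. Thus $\limsup\sigma_k/w_k\le1$ along the subsequence, which is a contradiction.
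\end{proof}

\section{\bf High eigenvalues of a fixed domain}\label{sec:fixed}

In this section $n\ge2$ and $\Sigma=\del\Omega$ is smooth. Convexity is only assumed at the end. Let $\II$ be the second fundamental form, with the sign that makes it nonnegative for convex domains. On the unit tangent bundle $S\Sigma$, let $\kappa(v)=\II(v,v)$ be the normal curvature. Let $m$ be the Liouville measure multiplied by $(2\pi)^{-n}$, so that
\[
W(\sigma)=\frac{m(S\Sigma)}n\sigma^n,\qquad\int\tr\II\de m=n\int\kappa\de m.
\]
Let $\tau(v)\in(0,\infty]$ be the least period of $v$ under the geodesic flow. It is lower semicontinuous and bounded away from $0$.

\subsection{Trace formulae}

The Dirichlet-to-Neumann map is a classical self-adjoint elliptic pseudodifferential operator of order one. Its principal symbol is $\abs\xi$, and its subprincipal symbol on $S\Sigma$ is $-\frac12(\tr\II-\kappa)$; see \cite[Chapter 12, Appendix C]{Taylor} and \cite{PS}. Let $(u_k)$ be its orthonormal eigenfunctions. We use the following standard facts, from \cite{DG} and \cite[Section 29.1]{Hormander}.

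\smallskip\noindent\textbf{(A)} We have $N(\sigma+1)-N(\sigma)=O(\sigma^{n-1})$. Let $\rho$ be a real even Schwartz function, with $\hat\rho=1$ near $0$ and $\hat\rho$ supported in a sufficiently small interval. Put $\Theta(x)=\int_x^\infty\rho$. Then
\[
\sum_k\Theta(\sigma_k-\sigma)=W(\sigma)+\frac{n-1}2\sigma^{n-1}\int\kappa\de m+o(\sigma^{n-1}).
\]

\noindent\textbf{(B)} Let $A$ be a pseudodifferential operator of order zero with real principal symbol $\chi$, and suppose that $\tau>t$ on its wave front set. If $\hat f\in C_c^\infty(-t,t)$, then
\[
\sigma^{1-n}\sum_kf(\sigma_k-\sigma)\norm{Au_k}^2\longrightarrow\int_\R f\cdot\int\chi^2\de m\qquad\text{as }\sigma\to\infty.
\]

\begin{lemma}\label{lem:safarov}
We have
\begin{equation}\label{eq:safarov}
\limsup_{\sigma\to\infty}\abs{\frac{N(\sigma)-W(\sigma)}{\sigma^{n-1}}-\frac{n-1}2\int\kappa\de m}\le\pi\int\frac{\de m}\tau.
\end{equation}
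\end{lemma}

\begin{proof}
Fix $\eps>0$. The function $1/\tau$ is bounded and upper semicontinuous, so it is a decreasing limit of continuous functions. We can therefore find finitely many smooth functions $\chi_j$ and numbers $t_j>0$ such that
\[
\sum_j\chi_j^2=1,\qquad\tau>t_j\text{ on }\operatorname{supp}\chi_j,\qquad
\sum_j\frac{m_j}{t_j}\le\int\frac{\de m}\tau+\eps,
\]
where $m_j=\int\chi_j^2\de m$. Quantise $\chi_j$ to an operator $A_j$ with wave front set in $\operatorname{supp}\chi_j$. Then $\sum_jA_j^*A_j-I$ has order $-1$, so $\sum_j\norm{A_ju_k}^2=1+O((1+\sigma_k)^{-1})$.

Choose $\rho$ as in (A), with $\hat\rho$ supported in every $(-t_j,t_j)$. The function $g=\one_{(-\infty,0)}-\Theta$ is lower semicontinuous, decays rapidly and has integral $0$. By (A), the expression between the absolute value signs in \eqref{eq:safarov} equals
\[
\sum_j\int g\de\mu_{j,\sigma}+o(1),\qquad\text{where}\quad
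\mu_{j,\sigma}=\sigma^{1-n}\sum_k\norm{A_ju_k}^2\delta_{\sigma_k-\sigma}.
\]
We have $\mu_{j,\sigma}([x,x+1])\le C(1+\abs x/\sigma)^{n-1}$. Along any sequence $\sigma\to\infty$, a subsequence thus converges vaguely to a positive measure $\mu_j$ whose mass on unit intervals is uniformly bounded. Along that subsequence, $\liminf\int g\de\mu_{j,\sigma}\ge\int g\de\mu_j$.

By (B), $\int f\de\mu_j=m_j\int f$ whenever $\hat f\in C_c^\infty(-t_j,t_j)$. This extends to every continuous $f=O(x^{-2})$ with $\hat f$ supported in $[-t_j,t_j]$. Indeed, apply it to $f((1-s)x)\phi(s^2x)$, where $\hat\phi\in C_c^\infty$ and $\phi(0)=1$, and let $s\searrow0$.

Beurling's function $B$ is entire of exponential type $2\pi$ and satisfies
\[
B\ge\sgn,\qquad B(0)=1,\qquad B-\sgn=O(x^{-2}),\qquad\int_\R(B-\sgn)=1;
\]
see \cite{Vaaler}. The function $f(x)=\frac12\big(1-B(t_jx/2\pi)\big)-\Theta(x)$ is admissible above. It satisfies $f\le g$ and $\int f=-\pi/t_j$. Hence $\int g\de\mu_j\ge-\pi m_j/t_j$.

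For the opposite bound, majorise $g$ by the upper semicontinuous function $\one_{(-\infty,0]}-\Theta$, and majorise the latter by $\frac12\big(1+B(-t_jx/2\pi)\big)-\Theta(x)$. Summing over $j$ and letting $\eps\to0$ completes the proof.
\end{proof}

\subsection{Closed geodesics and curvature}

Fenchel's theorem states that a closed regular curve in Euclidean space has total curvature at least $2\pi$, with equality only for convex plane curves \cite{Fenchel,Borsuk}.

\begin{lemma}\label{lem:fenchel}
We have $2\pi\int\tau^{-1}\de m\le\int\abs\kappa\de m$. The inequality is strict unless every component of $\Sigma$ is a round sphere.
\end{lemma}

\begin{proof}
A unit speed geodesic of $\Sigma$ satisfies $\gamma''=-\kappa(\gamma')\nu$, so its curvature in $\R^d$ is $\abs\kappa$. Let $\kappa^*$ be the time average of $\abs\kappa$ under the geodesic flow. By Birkhoff's theorem, $\kappa^*$ and $\abs\kappa$ have the same integral over every invariant set. By Fenchel's theorem, $\kappa^*\ge2\pi/\tau$. This proves the inequality.

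If equality holds, then $\kappa=0$ almost everywhere on $\{\tau=\infty\}$, and almost every $v\in\{\tau<\infty\}$ generates a plane curve. So for almost every $v$ with $\kappa(v)\ne0$, the geodesic lies in a plane. Near its initial point, $\nu=-\gamma''/\kappa$ is parallel to that plane, and so is its derivative along $\gamma$. That derivative is orthogonal to $\nu$, hence parallel to $\gamma'$. Thus $v$ is a principal direction.

By continuity, every $v$ with $\kappa(v)\ne0$ is principal. At a point where $\II\ne0$ these vectors form a nonempty open set, so the point is umbilic. Points where $\II=0$ are umbilic as well. A closed connected totally umbilic hypersurface is a sphere.
\end{proof}

Denote by $\overline F$ the mean of a function $F$ over $S\Sigma$.

\begin{prop}\label{prop:general}
For every bounded domain with smooth boundary in dimension $d\ge3$,
\begin{align*}
\limsup_{k\to\infty}(\sigma_k-w_k)&\le-\tfrac12\big((n-1)\overline\kappa-\overline{\abs\kappa}\big),\\
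\liminf_{k\to\infty}(\sigma_k-w_k)&\ge-\tfrac12\big((n-1)\overline\kappa+\overline{\abs\kappa}\big).
\end{align*}
Both inequalities are strict unless every boundary component is a round sphere.
\end{prop}

\begin{proof}
We have $N(\sigma_k)\le k\le N(\sigma_k+1/k)$. Since $\sigma_k\sim w_k$,
\[
k-W(\sigma_k)=W(w_k)-W(\sigma_k)=\big(m(S\Sigma)+o(1)\big)\sigma_k^{n-1}(w_k-\sigma_k).
\]
Now apply Lemmas \ref{lem:safarov} and \ref{lem:fenchel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polya}]
By convexity $\kappa\ge0$, so the upper bound in Proposition \ref{prop:general} equals $-\frac{n-2}2\overline\kappa$. The Alexandrov--Fenchel inequalities give $\overline\kappa\ge1/R$; see \cite[Chapter 7]{Schneider}. This proves \eqref{eq:polya}, with strict inequality unless $\Omega$ is a ball.

The formula for $k_\ell$ gives
\[
w_{k_\ell}=\frac1R\Big(\frac{n!\,k_\ell}2\Big)^{1/n}=\frac1R\Big(\ell+\frac{n-2}2\Big)+o(1).
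\]
As $\sigma_{k_\ell}(B_R)=\ell/R$, equality holds in \eqref{eq:polya} for the ball, and assertion (2) follows from the strict inequality for the other domains. Assertion (1) follows whenever the left side of \eqref{eq:polya} is negative. The only other case is the ball in $\R^3$, for which $\sigma_k=\lfloor\sqrt k\rfloor/R\le\sqrt k/R=w_k$.
\end{proof}

\begin{remark}
Convexity cannot be dropped. Consider the perforated domains of \cite{GHL}, with smooth outer boundary, in the critical regime with positive parameter. The holes have radius $r_\eps\to0$, and their total area tends to a positive limit. On the holes $\kappa=-1/r_\eps$. For $d\ge4$ and small $\eps$, the lower bound in Proposition \ref{prop:general} is therefore positive. On such a domain, P\'olya's inequality fails for all but finitely many $k$.
\end{remark}

\section{\bf An exceptional eigenvalue near the ball}\label{sec:four}

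Let $\CH_j$ be the space of spherical harmonics of degree $j$ on $\mathbb S^2$. Let $\Pi_j$ be the orthogonal projection onto it, $\lambda_j=j(j+1)$, and $P_j$ the Legendre polynomial. Brackets $\mean\cdot$ denote the mean over $\mathbb S^2$. For $Y\in\CH_j$, write $\widetilde Y=r^jY$.

\begin{proof}[Proof of Theorem \ref{thm:four}]
Fix $f\in\CH_3$ with $\mean{f^2}=1$. Let $g=g_2+g_4\in\CH_2\oplus\CH_4$, to be chosen below. Put
\[
h=\eps f+\eps^2g,\qquad\Omega_\eps=\{r<1+h\}.
\]
For small $\eps$ this domain is smooth and convex, and
\begin{equation}\label{eq:area}
\frac{\abs{\del\Omega_\eps}}{4\pi}=1+\mean{2h+h^2+\tfrac12\abs{\nabla h}^2}+O(\eps^3)=1+7\eps^2+O(\eps^3).
\end{equation}

\smallskip\noindent\textbf{Step 1}: Approximate eigenfunctions.
Let $Q$ be the bilinear form of $Q_2/4\pi$ on $\Omega_\eps$. For $Y\in\CH_i$ and $Z\in\CH_j$, polar coordinates give
\begin{equation}\label{eq:polar}
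Q(\widetilde Y,\widetilde Z)=\mean{(1+h)^{i+j+1}\Big(\frac{ijYZ+\nabla Y\cdot\nabla Z}{i+j+1}-2\sqrt{(1+h)^2+\abs{\nabla h}^2}\,YZ\Big)}.
\end{equation}
At $h=0$ this equals $(j-2)\mean{YZ}$. For $F\in\CH_q$, integration by parts gives $\mean{F\nabla Y\cdot\nabla Z}=\frac12(\lambda_i+\lambda_j-\lambda_q)\mean{FYZ}$. When $i=2$, the derivative of \eqref{eq:polar} at $h=0$ in the direction $F$ is therefore
\[
c_{jq}\mean{FYZ},\qquad c_{jq}=\tfrac12(\lambda_j-\lambda_q)-5.
\]
In particular,
\[
c_{13}=-10,\quad c_{33}=-5,\quad c_{53}=4,\quad c_{22}=-5,\quad c_{24}=-12.
\]
Let $Y_1,\dots,Y_5$ be a basis of $\CH_2$ with $\mean{Y_aY_b}=\delta_{ab}$. Each product $fY_a$ lies in $\CH_1\oplus\CH_3\oplus\CH_5$. Define harmonic polynomials
\[
u_a=\widetilde Y_a-\eps\sum_{j\in\{1,3,5\}}\frac{c_{j3}}{j-2}\,\widetilde{\Pi_j(fY_a)}.
\]
Then $Q(u_a,\widetilde Z)=O(\eps^2)$ for every spherical harmonic $Z$. The residual $\del_\nu u_a-2u_a$, pulled back to $\mathbb S^2$, is smooth jointly in $\eps$ and the angular variable. By Green's formula, its first two Taylor coefficients in $\eps$ are orthogonal to every $Z$. Hence
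\begin{equation}\label{eq:residual}
\del_\nu u_a-2u_a=O(\eps^2)\qquad\text{uniformly on }\del\Omega_\eps.
\end{equation}

\smallskip\noindent\textbf{Step 2}: The second-order matrix.
Expanding \eqref{eq:polar}, we find
\[
Q(u_a,u_b)=\eps^2\big(M_{ab}+L(g)_{ab}\big)+O(\eps^3),\qquad
L(g)_{ab}=-\mean{(5g_2+12g_4)Y_aY_b},
\]
where the symmetric matrix $M$ does not depend on $g$. To compute its trace, use $\sum_aY_a^2=5$ and $\sum_a\abs{\nabla Y_a}^2=30$. These give
\[
\frac15\sum_aQ(\widetilde Y_a,\widetilde Y_a)=-2\mean{h+5h^2+\tfrac12\abs{\nabla h}^2}+O(\eps^3)=-22\eps^2+O(\eps^3).
\]
By the addition theorem and the Funk--Hecke formula, $\frac15\sum_a\mean{(\Pi_j(fY_a))^2}$ is the coefficient of $P_j$ in
\[
P_2P_3=\tfrac9{35}P_1+\tfrac4{15}P_3+\tfrac{10}{21}P_5.
\]
The correction of degree $j$ in $u_a$ contributes $-c_{j3}^2/(j-2)$ times this coefficient. Therefore
\[
\frac15\tr M=-22+100\cdot\frac9{35}-25\cdot\frac4{15}-\frac{16}3\cdot\frac{10}{21}=-\frac{346}{63}.
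\]
The products $Y_aY_b$ span $\CH_0\oplus\CH_2\oplus\CH_4$, since $P_2^2=\frac15+\frac27P_2+\frac{18}{35}P_4$. Thus $L$ is injective. It maps the $14$-dimensional space $\CH_2\oplus\CH_4$ into the $14$-dimensional space of traceless symmetric $5\times5$ matrices, so it is onto. We choose $g$ such that $M+L(g)=-\frac{346}{63}I$.

\smallskip\noindent\textbf{Step 3}: Conclusion.
For small $\eps$, the eigenvalues of $\Omega_\eps$ in $[3/2,5/2]$ are exactly $\sigma_4,\dots,\sigma_8$. Let $\Pi$ be the corresponding spectral projection in $\RL^2(\del\Omega_\eps)$. By \eqref{eq:residual}, $\norm{(I-\Pi)u_a}=O(\eps^2)$. Replacing the $u_a$ by the harmonic extensions of the $\Pi u_a$ then changes $Q(u_a,u_b)$ by $O(\eps^4)$. The Gram matrix of the $\Pi u_a$ is $4\pi I+O(\eps)$, so they form a basis of the range of $\Pi$. It follows that all five eigenvalues equal $2-\frac{346}{63}\eps^2+O(\eps^3)$. Together with \eqref{eq:area}, this gives
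\[
\frac{\sigma_4(\Omega_\eps)^2\abs{\del\Omega_\eps}}{16\pi}=1+\frac{95}{63}\eps^2+O(\eps^3),
\]
which exceeds $1$ for small $\eps\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bogosel}
B.~Bogosel.
\newblock The Steklov spectrum on moving domains.
\newblock {\em Appl. Math. Optim.}, 75:1--25, 2017.

\bibitem{Borsuk}
K.~Borsuk.
\newblock Sur la courbure totale des courbes ferm\'ees.
\newblock {\em Ann. Soc. Polon. Math.}, 20:251--265, 1947.

\bibitem{BFNT}
D.~Bucur, V.~Ferone, C.~Nitsch, and C.~Trombetti.
\newblock Weinstock inequality in higher dimensions.
\newblock {\em J. Differential Geom.}, 118:1--21, 2021.

\bibitem{BF}
D.~Bucur and P.~Freitas.
\newblock Asymptotic behaviour of optimal spectral planar domains with fixed perimeter.
\newblock {\em J. Math. Phys.}, 54:053504, 2013.

\bibitem{DG}
J.~J. Duistermaat and V.~W. Guillemin.
\newblock The spectrum of positive elliptic operators and periodic bicharacteristics.
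\newblock {\em Invent. Math.}, 29:39--79, 1975.

\bibitem{Fenchel}
W.~Fenchel.
\newblock \"Uber Kr\"ummung und Windung geschlossener Raumkurven.
\newblock {\em Math. Ann.}, 101:238--252, 1929.

\bibitem{FL}
R.~L. Frank and S.~Larson.
\newblock An asymptotic shape optimization problem for Riesz means of Laplacian eigenvalues.
\newblock arXiv:2604.18262, 2026.

\bibitem{FS}
A.~Fraser and R.~Schoen.
\newblock Sharp eigenvalue bounds and minimal surfaces in the ball.
\newblock {\em Invent. Math.}, 203:823--890, 2016.

\bibitem{FS2}
A.~Fraser and R.~Schoen.
\newblock Shape optimization for the Steklov problem in higher dimensions.
\newblock {\em Adv. Math.}, 348:146--162, 2019.

\bibitem{GHL}
A.~Girouard, A.~Henrot, and J.~Lagac\'e.
\newblock From Steklov to Neumann via homogenisation.
\newblock {\em Arch. Ration. Mech. Anal.}, 239:981--1023, 2021.

\bibitem{GKL}
A.~Girouard, M.~Karpukhin, and J.~Lagac\'e.
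\newblock Continuity of eigenvalues and shape optimisation for Laplace and Steklov problems.
\newblock {\em Geom. Funct. Anal.}, 31:513--561, 2021.

\bibitem{GLPS}
A.~Girouard, J.~Lagac\'e, I.~Polterovich, and A.~Savo.
\newblock The Steklov spectrum of cuboids.
\newblock {\em Mathematika}, 65:272--310, 2019.

\bibitem{GP}
A.~Girouard and I.~Polterovich.
\newblock On the Hersch--Payne--Schiffer inequalities for Steklov eigenvalues.
\newblock {\em Funct. Anal. Appl.}, 44:106--117, 2010.

\bibitem{HPS}
J.~Hersch, L.~E. Payne, and M.~M. Schiffer.
\newblock Some inequalities for Stekloff eigenvalues.
\newblock {\em Arch. Rational Mech. Anal.}, 57:99--114, 1975.

\bibitem{Hormander}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators IV}.
\newblock Springer, Berlin, 1985.

\bibitem{PS}
I.~Polterovich and D.~A. Sher.
\newblock Heat invariants of the Steklov problem.
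\newblock {\em J. Geom. Anal.}, 25:924--950, 2015.

\bibitem{Safarov}
Yu.~Safarov.
\newblock Exact asymptotics of the spectrum of a boundary value problem, and periodic billiards.
\newblock {\em Math. USSR-Izv.}, 33:553--573, 1989.

\bibitem{SV}
Yu.~Safarov and D.~Vassiliev.
\newblock {\em The asymptotic distribution of eigenvalues of partial differential operators}.
\newblock American Mathematical Society, Providence, RI, 1997.

\bibitem{Schneider}
R.~Schneider.
\newblock {\em Convex bodies: the Brunn--Minkowski theory}.
\newblock Cambridge University Press, second edition, 2014.

\bibitem{TW1}
Q.~Tang and Z.~Wang.
\newblock Strict Dirichlet P\'olya inequality for simply connected planar domains.
\newblock arXiv:2610.13139, 2026.

\bibitem{TW2}
Q.~Tang and Z.~Wang.
\newblock Strict Neumann P\'olya inequality for simply connected planar Lipschitz domains.
\newblock arXiv:2612.14211, 2026.

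\bibitem{Taylor}
M.~E. Taylor.
\newblock {\em Partial differential equations II}.
\newblock Springer, New York, second edition, 2011.

\bibitem{Vaaler}
J.~D. Vaaler.
\newblock Some extremal functions in Fourier analysis.
\newblock {\em Bull. Amer. Math. Soc.}, 12:183--216, 1985.

\bibitem{VO}
R.~Viator and B.~Osting.
\newblock Steklov eigenvalues of nearly spherical domains.
\newblock {\em SIAM J. Control Optim.}, 60:1546--1562, 2022.

\bibitem{Weinstock}
R.~Weinstock.
\newblock Inequalities for a classical eigenvalue problem.
\newblock {\em J. Rational Mech. Anal.}, 3:745--753, 1954.

\end{thebibliography}

\end{document}
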